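\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Concentrating metrics on singular surfaces]{Concentrating metrics of sign-changing Gauss curvature: multiplicity and sharp range for arbitrary conical orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
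We study conformal metrics with conical singularities and prescribed sign-changing Gauss curvature $K$ on a closed surface, when the singular Euler characteristic increases to $2N$ and the curvature concentrates at $N$ distinct regular points. D'Aprile, De Marchis and Ianni found one such family when $\log K$ is strictly superharmonic in $\{K>0\}$, the conical orders avoid $1,\dots,N-1$ and, if $\{K>0\}$ is a union of discs, $N$ is bounded in terms of the orders. We allow all orders, and we bound the number of families from below by a coefficient of an explicit rational function, with no nondegeneracy assumption. When $\{K>0\}$ is connected we find exactly the values of $N$ for which concentration occurs for every such $K$. They are bounded only if $\{K>0\}$ is a disc in which all cone angles, with at most one exception, equal $4\pi$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected orientable surface with Gauss curvature $\kappa_g$. Fix a set $\PP=\{p_1,\dots,p_m\}\subset\Sigma$ and orders $\alpha=(\alpha_1,\dots,\alpha_m)$ with $\alpha_i>-1$, $\alpha_i\ne0$. The metric $e^ug$ has Gauss curvature $K$ and cone angle $2\pi(1+\alpha_i)$ at $p_i$ when
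\begin{equation}\label{sing}
-\Delta_gu+2\kappa_g=2Ke^u-4\pi\sum_i\alpha_i\delta_{p_i}.
\end{equation}
Let $G$ be the Green function of $-\Delta_g$ with mean zero, write $G*f=\int_\Sigma G(\cdot,x)f(x)\,dV_g$, and put
\[
\tilde K=K\exp\Big(-2G*\kappa_g-4\pi\sum_i\alpha_iG(\cdot,p_i)\Big),\qquad
\chi(\Sigma,\alpha)=\chi(\Sigma)+\sum_i\alpha_i .
\]
If $\chi(\Sigma,\alpha)>0$, then \eqref{sing} is equivalent to the case $\rho=\rho_{geo}:=4\pi\chi(\Sigma,\alpha)$ of the Liouville problem
\begin{equation}\tag*{$(*)_\rho$}
-\Delta_gv=\rho\Big(\frac{\tilde Ke^v}{\int_\Sigma\tilde Ke^v}-\frac1{|\Sigma|}\Big),\qquad\int_\Sigma\tilde Ke^v>0 .
\end{equation}

The study of \eqref{sing} begins with Troyanov \cite{T}. For $K>0$ the supercritical case has been treated by variational methods \cite{BDM} and by degree theory \cite{CL2}. For sign-changing $K$, a priori bounds and existence for $\rho$ outside a discrete set were obtained in \cite{DL,DLR}; see also \cite{W}. There the relevant topology is that of $\Sigma^+=\{K>0\}$.

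This paper is about the solutions that blow up as $\rho\to8\pi N$. Set
\[
\M=\{\xi\in(\Sigma^+\setminus\PP)^N:\ \xi_j\neq\xi_k\text{ for }j\ne k\}.
\]
A sequence of solutions \emph{concentrates at} $\xi\in\M$ if $\rho\tilde Ke^v/\int\tilde Ke^v\rightharpoonup8\pi\sum_j\delta_{\xi_j}$ as measures. We use the following hypotheses.
\begin{itemize}
\item[(H1)] $K$ changes sign.
\item[(H2)] $K\in C^2(\Sigma)$.
\item[(H3)] $\nabla K\ne0$ on $\partial\Sigma^+$.
\item[(H4)] $\alpha_i>-\frac12$ whenever $p_i\in\partial\Sigma^+$.
\item[(H5)] $\Delta_g\log K<0$ in $\Sigma^+$.
\end{itemize}
Let $k_i=\lceil\alpha_i\rceil\geq0$. Under these hypotheses, and with no $p_i$ on $\partial\Sigma^+$, D'Aprile, De Marchis and Ianni \cite[Theorems 1.2 and 1.3]{DDI} constructed one concentrating family of metrics as $\rho_{geo}\uparrow8\pi N$. They require
\begin{equation}\label{nonres}
\alpha_i\notin\{1,\dots,N-1\}\quad\text{for all }p_i\in\Sigma^+
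\end{equation}
and, if all components of $\Sigma^+$ are discs,
\begin{equation}\label{old}
N\le\sum_{p_i\in\Sigma^+}k_i .
\end{equation}
Conditions of this kind go back to \cite{DKM,D,DE}. The first one gives compactness: if $\alpha_i$ is a positive integer, then $\alpha_i+1$ points can collapse onto $p_i$ along a regular polygon with bounded reduced energy. Later work on integer orders, such as \cite{WZ,DWZ}, concerns blow-up at $p_i$ itself.

We remove \eqref{nonres}, replace \eqref{old} by a sharp condition, and count the solutions. For a component $\Omega$ of $\Sigma^+$, let $b$ be its first Betti number, $\ell_1$ the number of $p_i\in\Omega$ with $\alpha_i=1$, and $\ell_2$ the number of the other $p_i\in\Omega$. Define $T_\Omega$ and the integers $M_N$ by
\begin{equation}\label{gen}
T_\Omega(x)=\frac{(1+x)^{\ell_1}}{(1-x)^{b+\ell_2}}\Big(1-x+x\prod_{p_i\in\Omega,\ \alpha_i\ne1}(1-x^{k_i})\Big),\qquad
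\sum_{N\geq0}M_Nx^N=\prod_\Omega T_\Omega(x).
\end{equation}

\begin{theorem}\label{main}
Assume (H1)--(H5) and $\chi(\Sigma,\alpha)=2N$. There is $\e_0>0$ such that, if $|\alpha'-\alpha|<\e_0$ and $\chi(\Sigma,\alpha')<2N$, then $K$ is the Gauss curvature of at least $M_N$ metrics conformal to $g$ with conical orders $\alpha_i'$ at the $p_i$. Every sequence $\alpha'\to\alpha$ has a subsequence along which these metrics concentrate at $M_N$ points of $\M$, no two of which differ by a permutation.
\end{theorem}

Call a component \emph{empty} if it is a disc containing no $p_i$, and set
\[
\nu(\Omega)=\begin{cases}
\infty&\text{if $b\geq1$ or $\ell_2\geq2$},\\
1&\text{if $\Omega$ is empty},\\
\sum_{p_i\in\Omega}k_i&\text{otherwise},
\end{cases}
\qquad N^*=\sum_\Omega\nu(\Omega).
\]
If $\Omega$ is empty then $T_\Omega=1$. Otherwise the coefficient of $x^n$ in $T_\Omega$ is positive for $n\le\nu(\Omega)$ and zero for $n>\nu(\Omega)$; see Section \ref{s:link}. In particular $M_N\geq1$ in both situations of \cite{DDI} recalled above.

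\begin{theorem}\label{range}
Assume (H1)--(H5) and $\chi(\Sigma,\alpha)=2N$. Suppose that $\Sigma^+$ has no empty component or contains no point of order $1$; this is automatic if $\Sigma^+$ is connected. If $N\le N^*$, the conclusion of Theorem \ref{main} holds with $\max\{1,M_N\}$ in place of $M_N$.
\end{theorem}

The numbers $N^*$ and $M_N$ depend only on $\Sigma^+$ and the conical data. The next result shows that $N^*$ is optimal, and that $M_N$ is optimal in a class of cases.

\begin{theorem}\label{sharp}
Let $D\subset\Sigma$ be open with smooth boundary, with $\emptyset\ne\overline D\ne\Sigma$ and $\PP\cap\partial D=\emptyset$. In each of the following cases there is a smooth $K$ with $\Sigma^+=D$ which satisfies (H1)--(H5) and has the stated property.
\begin{itemize}
\item[(i)] If $N>N^*$, no sequence of solutions of $(*)_\rho$ with orders tending to $\alpha$ concentrates at a point of $\M$.
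\item[(ii)] If $D$ is a disc containing a point of negative order and no point of integer order $\geq2$, such sequences can concentrate at no more than $M_N$ points of $\M$, up to permutations.
\end{itemize}
\end{theorem}

If one does not prescribe the side from which $\rho$ approaches $8\pi N$, then (H5) can be traded for \eqref{nonres}.

\begin{theorem}\label{free}
Assume (H1)--(H4), \eqref{nonres} and $N\le N^*$. Then there are $\rho_n\to8\pi N$ and solutions of $(*)_{\rho_n}$ that concentrate at a point of $\M$.
\end{theorem}

\begin{example}
Let $K=x_3$ on the round sphere, so that (H1)--(H3) and (H5) hold, and let $N\geq2$. Put $\ell\geq2$ points of order $\frac12$ in the upper hemisphere and one point of order $2N-2-\frac\ell2>0$ in the lower one. Then \cite{DDI} gives one family if $N\le\ell$, while Theorem \ref{main} gives $\binom{N+\ell-2}{N}$ families with no upper bound on $N$. If instead we put $2N-2$ points of order $1$ in the upper hemisphere, then \eqref{nonres} fails, and Theorem \ref{main} gives $\binom{2N-2}{N}$ families.
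\end{example}

\begin{remark}
Two limitations should be noted. First, suppose that $N^*<\infty$ and that $\Sigma^+$ has both a point of order $1$ and $e\geq1$ empty components. We then have existence for $N\le N^*-e$ and counterexamples for $N>N^*$, but we do not decide the $e$ values in between in general. Second, our hypotheses concern the limit vector $\alpha$, and $\e_0$ depends on it. In \cite{DDI} the hypotheses are placed on $\alpha'$ and the threshold is stated to be uniform. We make no such claim. By Theorem \ref{sharp}(i), concentration at a point of $\M$ can fail when $\alpha'$ satisfies \eqref{nonres} and \eqref{old} but $N>N^*$ for its limit.
\end{remark}

The reduction to finite dimensions follows \cite{DKM,EGP,EF}, and the expansion of the mass is that of Chen and Lin \cite{CL1}. We include proofs because we need a version with varying orders and a sign-changing, possibly unbounded, potential. The linking of circles with rays and cross-cuts comes from \cite{DKM,D,DE,DDI}; we add points that move on arcs joining two conical points. For non-integer orders, the fact that two conical points allow every $N$ is suggested by the degree formula of \cite{CL2} for positive $K$.

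Multiplicity and the case of order $1$ rest on the observation that (H5) makes the reduced energy strictly plurisubharmonic. As in Andreotti and Frankel \cite{AF}, its Morse indices are then at most $N$. We use this, together with approximation by Morse functions in the spirit of \cite{LS}, to attach to each homology class of degree $N$ a locally constant multiplicity on the critical set. For antisymmetric classes this multiplicity vanishes at the collapsed configurations.

Section \ref{s:red} contains the reduction and the statements on the reduced energy. In Section \ref{s:ex} we deduce Theorems \ref{main}, \ref{range} and \ref{free}. The min-max argument occupies Section \ref{s:mm}, and Theorem \ref{sharp} is proved in Section \ref{s:non}. We assume (H1)--(H4) throughout.

\section{The finite dimensional problem}\label{s:red}

Let $h(x,x')=G(x,x')+\frac1{2\pi}\log d_g(x,x')$. On $\M$ and $\Sigma^+$ respectively, define
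\[
F(\xi)=-2\pi\sum_jh(\xi_j,\xi_j)-\frac12\sum_j\log\tilde K(\xi_j)-2\pi\sum_{j\ne k}G(\xi_j,\xi_k),
\qquad q=-\Delta_g\log K-\frac{8\pi N-\rho_{geo}}{|\Sigma|}.
\]
Thus $F=-2\pi\Psi$, where $\Psi$ is the reduced energy of \cite{EF,DDI}. If $\chi(\Sigma,\alpha)=2N$, then (H5) says that $q>0$.

In a holomorphic coordinate $z$ write $g=e^\psi|dz|^2$ and $G=-\frac1{2\pi}\log|z-z'|+H$. Then $H$ is smooth, $\Delta_g\psi=-2\kappa_g$ and $h(x,x)=H(x,x)+\psi(x)/4\pi$. If the points $\xi_j$, $j\in J$, lie in the chart and have coordinates $z_j$, put
\[
Q_J=\log\tilde K+\psi+8\pi\sum_{k\in J}H(\cdot,\xi_k)+8\pi\sum_{k\notin J}G(\cdot,\xi_k),\qquad Q_j=Q_{\{j\}}.
\]
Away from the poles, direct differentiation gives
\begin{equation}\label{grad}
\Delta_gQ_J=-q,\qquad 2\partial_{z_j}F=\sum_{k\in J\setminus\{j\}}\frac2{z_j-z_k}-\partial_zQ_J(\xi_j)\quad(j\in J).
\end{equation}

We use a version of $C^1$-stability with one extra variable.

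\begin{definition}\label{stable}
A compact set $C\subset\M$ is \emph{stable} if for every open $U$ with $C\subset U\Subset\M$ there is $\eta>0$ with the following property. If $I$ is a compact interval, possibly a point, and $\E\in C^1(\overline U\times I)$ satisfies $|\E-F|+|\nabla_\xi(\E-F)|\le\eta$, then at some $(\xi,s)\in\overline U\times I$
\begin{equation}\label{constr}
\nabla_\xi\E=0,\qquad(s'-s)\,\partial_s\E\geq0\quad\text{for all }s'\in I.
\end{equation}
\end{definition}

The next two propositions are proved in Section \ref{s:mm}.

\begin{proposition}\label{p:top}
If $q>0$ in $\Sigma^+$, there are $M_N$ pairwise disjoint stable sets, each invariant under permutations.
\end{proposition}

\begin{proposition}\label{p:any}
Let $N=\sum_\Omega N_\Omega$ with $0\le N_\Omega\le\nu(\Omega)$. Suppose that every $p_i\in\Omega$ with $\alpha_i\in\{1,\dots,N_\Omega-1\}$ satisfies $\alpha_i\geq2$ and $q(p_i)>0$. Then there is a stable set.
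\end{proposition}

They are linked to $(*)_\rho$ by the following reduction.

\begin{proposition}\label{p:red}
Let $U\Subset\M$. For $\xi\in\overline U$ and all sufficiently negative $s$ there is $v=v_{\xi,s}\in H^1(\Sigma)$ such that, with $\delta=e^{s/2}$ and $\mu=e^s\tilde Ke^v$, the function
\[
\J(\xi,s)=\frac12\int_\Sigma|\nabla v|^2-\int_\Sigma\mu+8\pi Ns
\]
is $C^1$ and the following hold as $s\to-\infty$.
\begin{itemize}
\item[(a)] $\mu-8\pi\sum_j\delta_{\xi_j}\rightharpoonup0$, $\ \nabla_\xi\J=16\pi\nabla F+o(1)$ and $\partial_s\J=O(\delta|\log\delta|)$.
\item[(b)] If $\nabla_\xi\J=0$, then $v$ solves $(*)_\rho$ with $\rho=\int\mu$, and
\[
\partial_s\J=8\pi N-\int_\Sigma\mu=\Big(\frac\pi2\sum_j\big(e^{\psi+Q_j}q\big)(\xi_j)+o(1)\Big)\delta^2|\log\delta| .
\]
\end{itemize}
All of this is uniform in $\xi\in\overline U$ and locally uniform in the orders.
\end{proposition}

\begin{proof}
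\emph{Step 1: the ansatz.} By \cite{GN} every open Riemann surface has a holomorphic immersion into $\mathbb C$. Let $z$ be one on the complement of a point where $K<0$. Fix $r$ so small that $y=z-z(\xi_j)$ defines disjoint charts $\{|y|\le2r\}\subset\Sigma^+\setminus\PP$ around the $\xi_j$. Let $\theta(y)$ be a radial cutoff supported in $\{|y|<2r\}$ and equal to $1$ for $|y|\le r$. Put
\[
8\delta_j^2=e^{s+Q_j(\xi_j)},\qquad W_j=\theta e^{-\psi}\frac{8\delta_j^2}{(\delta_j^2+|y|^2)^2},\qquad Z_{jl}=\frac{\delta_jy_l}{\delta_j^2+|y|^2}\quad(l=1,2),
\]
and $W=\sum W_j$, $v_0=G*W$, $\mu_0=e^s\tilde Ke^{v_0}$, $R=\mu_0-W$. Up to errors $O(\delta^2|\log\delta|)$ with bounded derivatives in $(\xi,s)$, the function $G*W_j$ equals $-2\log(\delta_j^2+|y|^2)+8\pi H(\cdot,\xi_j)$ in the $j$-th chart and $8\pi G(\cdot,\xi_j)$ outside it. Hence
\begin{equation}\label{mu0}
\mu_0=W_je^{Q_j-Q_j(\xi_j)}\big(1+O(\delta^2|\log\delta|)\big)\quad\text{for }|y|\le r,
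\end{equation}
and $\mu_0=O(\delta^2|\tilde K|)$ elsewhere. Fix $\sigma\in(0,1)$ with $\sigma>-\alpha_i$ for all $i$, and let
\[
\|f\|_*=\sup\frac{|f|}{\varpi},\qquad\varpi=\sum_j\frac\delta{(\delta+d_g(\cdot,\xi_j))^3}+\delta\sum_id_g(\cdot,p_i)^{-2\sigma}.
\]
Then $\|W\|_*=O(1)$, $\|R\|_*=O(\delta)$, $\|f\|_{L^1}\le C\|f\|_*$ and $\|G*f\|_\infty\le C|\log\delta|\,\|f\|_*$.

\emph{Step 2: the linear problem.} Suppose that $\phi\in C(\Sigma)$ and $c\in\mathbb R^{2N}$ satisfy
\begin{equation}\label{lin}
\phi=G*\Big(W\phi+f+\sum c_{jl}W_jZ_{jl}\Big),\qquad\int W_jZ_{jl}\phi=0\quad\text{for all }j,l .
\end{equation}
Testing the equation for $-\Delta_g\phi$ with $\theta Z_{jl}$ and with $2\theta\delta_j^2/(\delta_j^2+|y|^2)$ gives
\begin{equation}\label{test}
\begin{gathered}
\Big(\frac{2\pi}3+o(1)\Big)c_{jl}=-\int f\theta Z_{jl}+O(\delta\|\phi\|_\infty+\delta\|f\|_*),\\
\int W_j\phi=O(\|f\|_*+\delta\|\phi\|_\infty).
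\end{gathered}
\end{equation}
We claim that $\|\phi\|_\infty\le C|\log\delta|\,\|f\|_*$. If not, there is a sequence with $\delta\to0$, $\|\phi\|_\infty=1$ and $|\log\delta|\,\|f\|_*\to0$. By \eqref{test}, both $c$ and $\int W_j\phi$ are $o(1/|\log\delta|)$, so uniformly in $x$
\begin{equation}\label{rep}
\phi(x)=\sum_j\int\Big(G(x,\cdot)+\frac1{2\pi}\log\big(\delta_j+d_g(x,\xi_j)\big)\Big)W_j\phi+o(1).
\end{equation}
Along a subsequence, $\phi(\xi_j+\delta_jy)$ converges locally uniformly to a bounded solution of $\Delta\phi+8(1+|y|^2)^{-2}\phi=0$. Such solutions are spanned by $y_l/(1+|y|^2)$ and $Z_0=(1-|y|^2)/(1+|y|^2)$, see \cite{BP}. By orthogonality the limit is $a_jZ_0$. At $x=\xi_j$, \eqref{rep} gives
\[
a_j=-\frac{a_j}{2\pi}\int_{\mathbb R^2}\frac{8Z_0\log|y|}{(1+|y|^2)^2}\,dy=2a_j .
\]
So $a_j=0$ and $\int W_j\phi^2\to0$. The kernel in \eqref{rep} is bounded in $L^2(W_j\,dV_g)$ uniformly in $x$. Hence $\|\phi\|_\infty\to0$, a contradiction. By the Fredholm alternative, \eqref{lin} is uniquely solvable.

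\emph{Step 3: the reduced energy.} The contraction principle solves \eqref{lin} with $f=R+R\phi+\mu_0(e^\phi-1-\phi)$ and $\|\phi\|_\infty=O(\delta|\log\delta|)$. By the implicit function theorem the solution is $C^1$ in $(\xi,s)$. The function $v=v_0+\phi$ satisfies $v=G*(\mu+\sum c_{jl}W_jZ_{jl})$, so it is also $C^1$ with values in $H^1$. Moreover $\|\mu-W\|_{L^1}=O(\delta|\log\delta|)$. From \eqref{grad}, \eqref{mu0}, \eqref{test} and $\int W_jy_lZ_{jl}=(2\pi+o(1))\delta_j$ we get
\[
c_{jl}=-3\delta_j\partial_lQ_j(\xi_j)+o(\delta)=6\delta_j\partial_{\xi_{jl}}F+o(\delta).
\]
The equation for $v$ gives
\[
\partial_\xi\J=\sum c_{jl}\int W_jZ_{jl}\,\partial_\xi v,\qquad
\partial_s\J=8\pi N-\int\mu+\sum c_{jl}\int W_jZ_{jl}\,\partial_sv .
\]
Here $\partial_{\xi_{jl}}v_0=4\theta Z_{jl}/\delta_j+O(1)$ and $\partial_sv_0=O(1)$. Differentiating the orthogonality relations gives $\int W_jZ_{jl}\partial_\xi\phi=O(|\log\delta|)$ and $\int W_jZ_{jl}\partial_s\phi=o(1)$. Therefore
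\[
\partial_{\xi_{jl}}\J=\frac{8\pi}{3\delta_j}c_{jl}+O(|c|\,|\log\delta|),\qquad\partial_s\J=8\pi N-\int\mu+O(|c|).
\]
This proves (a), and shows that $\nabla_\xi\J=0$ forces $c=0$.

\emph{Step 4: the mass.} Let $c=0$. In $B=\{|y|<r\}$ around $\xi_j$ write $\mu\,dV_g=e^u\,dy$ and $m_j=\int_Be^u$. Split $u=u_1+u_2$, where $u_1$ is the Newtonian potential of $e^u1_B$. Green's formula shows that $\nabla u_2$ is bounded in $B$ and that $u_2-s-Q_j\to0$ in $C^2(\frac12B)$. Symmetrizing the double integrals gives $\int_Be^u\nabla u_1=0$ and $\int_Be^uy\cdot\nabla u_1=-m_j^2/4\pi$. Since $e^u=O(\delta^2)$ on $\partial B$, integrating $\nabla e^u$ and $y\cdot\nabla e^u$ yields
\[
\int_Be^u\nabla u_2=O(\delta^2),\qquad\frac{m_j^2}{4\pi}-2m_j=\int_Be^uy\cdot\nabla u_2+O(\delta^2).
\]
Now $e^u=8\delta_j^2(\delta_j^2+|y|^2)^{-2}(1+O(|y|)+o(1))$. So $\int_Be^u|y|=O(\delta)$, and the first identity gives $\nabla u_2(0)=O(\delta)$. By Taylor's formula the last integral is $(8\pi\Delta u_2(0)+o(1))\delta_j^2|\log\delta|$. Hence
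\[
m_j=8\pi-\big(4\pi(e^\psi q)(\xi_j)+o(1)\big)\delta_j^2|\log\delta| .
\]
The mass outside these discs is $O(\delta^2)$, and (b) follows.
\end{proof}

\section{Existence results for the Liouville problem $(*)_\rho$}\label{s:ex}

In the next statement $\rho_{geo}$ need not be close to $8\pi N$.

\begin{theorem}\label{t:rho}
Let $C$ be a stable set for the orders $\alpha$, and let $U\Subset\M$ be a neighbourhood of $C$ with smooth boundary.
\begin{itemize}
\item[(i)] For every sufficiently negative $s$ there is $\xi\in\overline U$ such that $v_{\xi,s}$ solves $(*)_{\rho}$ for some $\rho$, and $\rho\to8\pi N$ as $s\to-\infty$.
\item[(ii)] Let $q>0$ in $\Sigma^+$. If $\e>0$ and $|\alpha'-\alpha|$ are small, then $(*)_{8\pi N-\e}$ with orders $\alpha'$ has a solution $v_{\xi,s}$ with $\xi\in\overline U$ and $s\le\frac12\log\e$.
\end{itemize}
\end{theorem}

\begin{proof}
For (ii), take $I=[2\log\e,\frac12\log\e]$ and $\E=(\J-\e s)/16\pi$, where $\J$ corresponds to $\alpha'$. By Proposition \ref{p:red}(a), both $\nabla_\xi(\E-F)$ and $\int_I|\partial_s\E|\,ds$ tend to zero uniformly as $\e\to0$ and $\alpha'\to\alpha$. After subtracting a constant on each component of $\overline U$, Definition \ref{stable} gives a point satisfying \eqref{constr}. By Proposition \ref{p:red}(b), at this point $16\pi\partial_s\E=8\pi N-\int\mu-\e$, and $8\pi N-\int\mu$ lies between two positive multiples of $|s|e^s$. Thus $\partial_s\E$ would be negative if $s$ were the left end of $I$, and positive if it were the right end. Both contradict \eqref{constr}. So $s$ is interior, $\partial_s\E=0$ and $\int\mu=8\pi N-\e$.

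For (i), use $I=\{s\}$ and $\E=\J/16\pi$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{range} and \ref{free}]
For Theorem \ref{main}, choose neighbourhoods of the sets in Proposition \ref{p:top} whose closures are disjoint modulo permutations. Apply Theorem \ref{t:rho}(ii) to each, with $\e=8\pi N-4\pi\chi(\Sigma,\alpha')$. By Proposition \ref{p:red}(a) the solutions are distinct and concentrate as stated.

In Theorem \ref{range}, if there is no empty component then $N\le N^*$ gives $M_N\geq1$. If there is no point of order $1$, we combine Proposition \ref{p:any} with Theorem \ref{t:rho}(ii). Finally, Theorem \ref{free} follows from Proposition \ref{p:any} and Theorem \ref{t:rho}(i).
\end{proof}

\section{The min-max scheme}\label{s:mm}

We prove Propositions \ref{p:top} and \ref{p:any} together. For the latter we keep in $\M$ only the configurations with $N_\Omega$ points in each $\Omega$.

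We shall enlarge $\M$ to a complex manifold $Y=\M\cup E$ on which permutations act, with $E=\emptyset$ in the case of Proposition \ref{p:any}. We then replace $F$ by an invariant function in $C^2(Y)$, still called $F$. Near its critical set $S$, the new function agrees on $\M$ with the old one. Write $Y^a=\{F<a\}$ and use rational homology. The following properties will hold.
\begin{itemize}
\item[(P1)] There is a complete $C^1$ vector field $V$ on $Y$ such that $dF(V)>0$ off $S$, and $dF(V)$ is bounded away from zero outside a compact set. In particular $S$ is compact.
\item[(P2)] Let $L$ be large. For Proposition \ref{p:top}, $H_N(Y,Y^{-L})$ has a subspace $\ZZ$ of dimension $M_N$ on which permutations act by their sign. For Proposition \ref{p:any}, $H_*(Y,Y^{-L})\ne0$.
\item[(P3)] If $q>0$ and $x\in S$, then $D^2F(x)$ is positive definite on a real $N$-plane. If $x\in E$, the plane can be chosen so that some transposition fixes $x$ and preserves the plane and its orientation.
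\end{itemize}

\subsection{Definition of $Y$ and proof of (P1)}
Let $x_0\in\overline{\Sigma^+}$ have order $a$, where $a=0$ if $x_0\notin\PP$, and let $z$ be a holomorphic coordinate centred at $x_0$. If $n$ points $z_j$ are close to $x_0$ and the others stay away from it, \eqref{grad} reads
\begin{equation}\label{cl}
2\partial_{z_j}F=I_j-\frac a{z_j}+\Theta(z_j),\qquad I_j=\sum_{k\ne j}\frac2{z_j-z_k}.
\end{equation}
The function $\Theta$ depends on $\xi$, but $\Theta+\partial_z\log K$ is bounded in $C^2$ near $x_0$, uniformly in $\xi$ and $K$. Also $\partial_{\bar z}\Theta=\frac14e^\psi q$. We shall use the identities
\begin{equation}\label{mom}
\begin{gathered}
\sum I_j=0,\qquad\sum z_jI_j=n(n-1),\qquad\sum z_j^2I_j=2(n-1)\sum z_j,\\
\sum\frac{I_j}{z_j}=\sum\frac1{z_j^2}-\Big(\sum\frac1{z_j}\Big)^2 .
\end{gathered}
\end{equation}
Define
\[
d_j^{-2}=\sum_{k\ne j}e^{4\pi G(\xi_j,\xi_k)}+\sum_ie^{4\pi G(\xi_j,p_i)}+K(\xi_j)^{-2},\qquad
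V_0=\sum_jd_j^2\nabla_{\xi_j}F,\qquad\mathcal G=dF(V_0).
\]
The number $d_j$ is comparable to the distance from $\xi_j$ to the other points, $\PP$ and $\partial\Sigma^+$. By \eqref{cl}, $\mathcal G=\sum d_j^2|\nabla_{\xi_j}F|^2$ is bounded.

\begin{lemma}\label{l:ps}
A sequence in $\M$ along which $\mathcal G\to0$ has a subsequence with the following properties. Each $\xi_j$ converges in $\Sigma^+$, and the limits outside $\PP$ are distinct. If $p_i$ is a limit, then $\alpha_i$ is a positive integer and exactly $\alpha_i+1$ points tend to $p_i$. After rescaling, they converge to the vertices of a regular polygon centred at $p_i$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. In each step we magnify by $1/r$ a group of points with $d_j\sim r$, multiply \eqref{cl} by $r$, and take the limit.

\emph{Step 1.} Let $e_j$ be the distance from $\xi_j$ to $\PP\cup\partial\Sigma^+$. We claim that $d_g(\xi_j,\xi_k)/e_j$ is bounded away from zero. If not, take a pair minimizing this ratio, and let $r=d_g(\xi_j,\xi_k)$. The $n\geq2$ points at distance $O(r)$ from $\xi_j$ have distinct rescaled limits, which satisfy $I_l=0$ for all $l$. This contradicts \eqref{mom}.

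\emph{Step 2.} Suppose that $r=\min_jd_g(\xi_j,\partial\Sigma^+)\to0$, and magnify around a boundary point realizing the minimum. By (H3) and Step 1 we obtain distinct points of the upper half-plane with
\[
I_j-\frac a{z_j-z_0}+\frac{i}{2\im z_j}=0 .
\]
Here $z_0\in\mathbb R$, and $a>-\frac12$ by (H4); we take $a=0$ if no conical point remains at finite distance. The sum of the last two terms has positive imaginary part, contradicting $\sum I_j=0$.

\emph{Step 3.} Group the points tending to $p_i\in\Sigma^+$ by the order of magnitude of their distance to $p_i$. A group of $n$ points, with $n_0$ points at smaller scales, has distinct nonzero rescaled limits with $I_j=a/z_j$, where $a=\alpha_i-2n_0$. For $P=\prod(z-z_j)$ we have $I_j=P''(z_j)/P'(z_j)$. So $zP''-aP'$ has $n$ zeros and vanishes identically. Hence $a=n-1$ and $P=z^n+\mathrm{const}$. The innermost group therefore has $\alpha_i+1$ points. A further group would have $a<0$, which is impossible.
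\end{proof}

The collapses at points of order $1$ are added to the space. If $\alpha_i=1$ and $p_i\in\Sigma^+$, use for two points near $p_i$ the coordinates
\[
z_j=t(w+1),\qquad z_k=t(w-1),\qquad w\ne\pm1 .
\]
Let $Y$ be obtained from $\M$ by allowing $t=0$, for at most one pair at each such $p_i$, while the remaining points are distinct and in $\Sigma^+\setminus\PP$. Let $E=Y\setminus\M$. The transposition of $j$ and $k$ acts by $(t,w)\mapsto(-t,-w)$. Since
\begin{equation}\label{ext}
2\log|z_j-z_k|-\log|z_j|-\log|z_k|=\log4-\log|1-w^2|,
\end{equation}
$F$ extends to $C^2(Y)$. The fields $t\partial_{z_j}$, $t\partial_{z_k}$ are holomorphic in $(t,w)$, and $d_j^2/|t|^2$, $d_k^2/|t|^2$ extend as positive $C^2$ functions. So $V_0$ extends to a $C^1$ field on $Y$, and $\mathcal G$ extends continuously.

The other collapses are removed by lowering the order. Call $p_i\in\Sigma^+$ \emph{resonant} if $\alpha_i$ is an integer $\geq2$ and some configuration in $\M$ has more than $\alpha_i$ points in its component. In both propositions $q(p_i)>0$ at such points. Let $\Lambda$ be smooth on $(0,\infty)$, with $0\le r\Lambda'\le1$, $r\Lambda'=1$ near $0$, and $\Lambda=0$ for $r\geq1$. Let $F_\epsilon$ be obtained from $F$ by adding $\epsilon\Lambda(|z_j|/\epsilon)$ for each point $z_j$ near a resonant $p_i$.

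\begin{lemma}\label{l:mod}
For small $\epsilon>0$, no critical point of $F_\epsilon$ in $Y$ has a point with $|z_j|\le2\epsilon$ near a resonant $p_i$.
\end{lemma}

\begin{proof}
Otherwise take such critical points with $\epsilon\to0$. At them $\mathcal G=O(\epsilon^2)$. Lemma \ref{l:ps}, applied to nearby configurations in $\M$, shows that $n=\alpha_i+1\geq3$ points tend to $p_i$ along a regular polygon. With $r^2=\sum|z_j|^2$ this gives $\sum z_j^2=o(r^2)$. The equations are
\[
I_j-\frac{n-1-\epsilon_j}{z_j}+\Theta(z_j)=0,\qquad0\le\epsilon_j\le\epsilon .
\]
Here $\Theta(z)=\Theta_0+\Theta_1z+\beta\bar z+o(|z|)$, with $\Theta_0,\Theta_1$ bounded and $\beta=\frac14(e^\psi q)(p_i)>0$. Multiplying by $z_j^2$ and summing, we get $\sum z_j=o(r^2)+O(r\sum\epsilon_j)$. Multiplying by $z_j$ and summing, we then get
\[
(1+o(1))\sum\epsilon_j+(\beta+o(1))r^2=0,
\]
which is impossible.
\end{proof}

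Fix such an $\epsilon<1$ and write $F$ for $F_\epsilon$ from now on. Its singularities are those of the original function, with each resonant order lowered by $\epsilon$. In the rest of this section $\alpha_i$ denotes the new order; the numbers $k_i$, $\ell_1$, $\ell_2$ are unchanged. Lemma \ref{l:ps} applies to the new $F$, and now says that a sequence with $\mathcal G\to0$ has a subsequence converging in $Y$. Since $\M$ is dense, $\mathcal G$ is bounded away from zero outside a compact subset of $Y$.

Along the flow of $V_0$ in $\M$, the logarithms of $d_g(\xi_j,\xi_k)$, $d_g(\xi_j,p_i)$ and $K(\xi_j)$ vary at bounded speed. A sequence in $\M$ subconverges in $Y$ exactly when, along a subsequence, these logarithms are bounded, except that at some points $p_i$ of order $1$ the three distances between $p_i$ and one pair tend to zero with bounded ratios. This condition survives bounded changes of the logarithms. So in finite time the flow keeps a subset of $\M$ that is relatively compact in $Y$ inside a compact subset of $Y$. By density, $V_0$ is complete on $Y$. To obtain (P1), add to $V_0$ the gradient of $F$ in any metric on $Y$, multiplied by a compactly supported nonnegative function that is positive on the zeros of $\mathcal G$.

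\subsection{Proof of (P2)}\label{s:link}
View a component $\Omega$ as a rectangle with $b$ bands attached to its left side, the points $p_i\in\Omega$ lying on a horizontal line. Choose integers $0\le n_i\le k_i$. Call $p_i$ \emph{saturated} if $\alpha_i\ne1$ and $n_i=k_i$. We take the following curves $\sigma_e\subset\Omega\setminus\PP$, each with a cross-cut $\tau_e\subset\Omega\setminus\PP$:
\begin{itemize}
\item for each band, a closed curve through it which stays near the left side, and a cut across the band;
\item for each two consecutive saturated points, an open arc joining them, and a vertical cut between them.
\end{itemize}
The $\tau_e$ have disjoint closures, and $\tau_e$ meets $\sigma_e$ once, transversally, and meets no other $\sigma_{e'}$. Choose also integers $l_e\geq0$. The \emph{size} of the datum $(n,l)$ is $\sum n_i+\sum l_e$.

Let $u_i=(1-x^{k_i})/(1-x)$, where $i$ runs over the points of $\Omega$ of order $\ne1$. Summing over the set $I$ of saturated points, the generating function of the data by size is
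\[
\frac{(1+x)^{\ell_1}}{(1-x)^b}\Big(\prod_iu_i+(1-x)\sum_{I\ne\emptyset}\prod_{i\in I}\frac{x^{k_i}}{1-x}\prod_{i\notin I}u_i\Big)
=\frac{(1+x)^{\ell_1}}{(1-x)^b}\Big(x\prod_iu_i+(1-x)^{1-\ell_2}\Big).
\]
This is $T_\Omega$. If $\Omega$ is not empty, the sizes that occur are exactly those $\le\nu(\Omega)$, as asserted in the introduction. Taking all components together, there are $M_N$ data of size $N$. To each we attach two $N$-dimensional submanifolds of $\M$.

The manifold $A_{n,l}$ consists of the configurations in $\M$, with a fixed labelling, that have $l_e$ \emph{free} points on $\sigma_e$ and $n_i$ points on the coordinate circle around $p_i$ of radius
\[
r_i=\kappa\Big(1+\sum_{j\text{ free}}e^{4\pi G(\xi_j,p_i)}\Big)^{-1/2}.
\]
Here $\kappa>0$ is small and fixed. We orient $A_{n,l}$ as an open subset of a product of curves.

We claim that $A_{n,l}\cap\{F\geq-L\}$ is compact for every $L$. The radius $r_i$ can tend to zero only if $p_i$ is saturated and a free point approaches it. Then more than $k_i$ points lie in its component, so $\alpha_i<k_i$ after our modification. Let $\varrho_1\le\varrho_2\le\cdots$ be the distances to $p_i$ of the points in a fixed small disc around it. Their interactions with one another and with $p_i$ contribute at most $\sum_j(2j-2-\alpha_i)\log\varrho_j+C$ to $F$. The first $k_i+1$ distances are comparable to $r_i$, and the later coefficients are positive. So this contribution is at most
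\[
(k_i+1)(k_i-\alpha_i)\log r_i+C .
\]
All other terms of $F$ are bounded above. Hence $F\geq-L$ bounds the $r_i$ from below, and then also the mutual distances. This proves the claim, so $A_{n,l}$ defines a class $[A_{n,l}]\in H_N(Y,Y^{-L})$.

The manifold $B_{n,l}$ is the product, with the same labelling, of $l_e$ parallel copies of each $\tau_e$ and $n_i$ open rays from each $p_i$ to the bottom side. The rays leave $p_i$ as straight segments in distinct directions. Otherwise all these arcs have disjoint closures and stay away from the conical points of $\Omega$. For two points on rays from $p_i$ we have $|z_j-z_k|^2\geq C^{-1}|z_j||z_k|$ near $p_i$. So these points contribute at least $(n_i-1-\alpha_i)\sum_j\log d_g(\xi_j,p_i)-C$ to $F$, and $n_i-1<\alpha_i$. Near $\partial\Sigma^+$ the function $\tilde K$ is bounded, by (H4). Thus $F$ is bounded below on $B_{n,l}$. Moreover $B_{n,l}$ is closed in $Y$, because at most one ray issues from a point of order $1$. For large $L$, intersection with $B_{n,l}$ is therefore a linear form on $H_N(Y,Y^{-L})$.

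Let $\gamma_{n,l}=\sum_\pi\operatorname{sgn}(\pi)\,\pi_*[A_{n,l}]$, the sum being over all permutations. Among the arcs of any $B_{n',l'}$, a small circle around $p_i$ meets only the rays from $p_i$. So $\pi A_{n,l}\cap B_{n',l'}\ne\emptyset$ implies $n_i\le n_i'$ for all $i$. If $n=n'$, the free points must occupy the cross-cuts. Then $l=l'$, and $\pi$ only permutes points on the same curve or circle. For such $\pi$ we have $\operatorname{sgn}(\pi)\pi_*[A_{n,l}]=[A_{n,l}]$. Since $A_{n,l}$ meets $B_{n,l}$ transversally in one point,
\[
\gamma_{n,l}\cdot B_{n,l}=\pm\prod n_i!\prod l_e!\ne0 .
\]
The intersection matrix is triangular, so the $\gamma_{n,l}$ are independent. They span the required space $\ZZ$.

For Proposition \ref{p:any}, take one datum of size $N_\Omega$ in each component that is not empty. For each empty $\Omega$ with $N_\Omega=1$, multiply $A$ by a point of $\Omega$ and $B$ by $\Omega$. The same bounds hold and $[A]\cdot B=\pm1$. This proves (P2).

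\subsection{Proof of (P3)}
Let $\omega_a\,dz$ be a basis of the holomorphic differentials on $\Sigma$, orthonormal for $\frac i2\int\omega\wedge\overline{\omega'}$. The classical formula for the Bergman kernel \cite{SS} reads
\[
\partial_z\partial_{\bar z'}G=-\frac14\sum_a\omega_a(z)\overline{\omega_a(z')}
\]
off the diagonal, and the same formula holds for $H$. Differentiating \eqref{grad} gives, where $F$ has not been modified,
\begin{equation}\label{levi}
\sum_{j,k}F_{z_j\bar z_k}\eta_j\bar\eta_k=\frac18\sum_j(e^\psi q)(\xi_j)|\eta_j|^2+\pi\sum_a\Big|\sum_j\omega_a(\xi_j)\eta_j\Big|^2 .
\end{equation}
This is positive definite if $q>0$. So at $x\in S\cap\M$ we have $D^2F(\eta,\eta)+D^2F(i\eta,i\eta)>0$ for $\eta\ne0$. A real subspace $\Pi$ on which $D^2F\le0$ thus satisfies $\Pi\cap i\Pi=0$, whence $\dim\Pi\le N$. This gives a positive $N$-plane.

Let $x\in S\cap E$. By \eqref{ext}, $w=0$ for each collapsed pair, so the corresponding transpositions fix $x$. By invariance, the Hessian splits into one block $(t,w)$ for each pair and one block for the remaining points. After the terms \eqref{ext} are subtracted, $F$ is a $C^2$ function of the $z_j$, symmetric in each pair, and it satisfies \eqref{levi} by continuity. So the last block is positive on a subspace of half its dimension, as before. In a block $(t,w)$ the quadratic part of $F$ has the form
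\[
\re(w+c_1t)^2+\re(c_2t^2)+\beta|t|^2,\qquad\beta>0 .
\]
It is positive definite on the real $2$-plane where $w+c_1t$ is real and $t$ lies on a line with $\re(c_2t^2)\geq0$. The transposition acts as $-1$ on this $2$-plane and trivially on the other blocks, so it preserves the orientation. This proves (P3).

\subsection{Proof of Propositions \ref{p:top} and \ref{p:any}}
Take $L$ so large that also $F>1-L$ on $S$. Put $S_c=S\cap\{F=c\}$. For a nonzero class $\gamma\in H_*(Y,Y^{-L})$, let $c(\gamma)$ be the infimum of the $a$ such that $\gamma$ comes from $H_*(Y^a,Y^{-L})$. By (P1), $c(\gamma)>-L$.

\begin{lemma}\label{l:def}
Let $c>-L$, and let $S_c$ be the disjoint union of compact sets $C$ and $C'$, where $C\subset\M$ is not stable. Let $U'$ be a neighbourhood of $C'$. For all small $\eta>0$, every compact subset of $Y^{c+\eta}$ can be deformed within $Y^{c+3\eta}$ into $Y^c\cup U'$, keeping the points of $Y^{-L}$ fixed.
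\end{lemma}

\begin{proof}
Let $U$ be a neighbourhood of $C$ for which Definition \ref{stable} fails. After shrinking, $U$ and $U'$ are open with disjoint compact closures. Choose open sets with $C\subset U_0\Subset U_1\Subset U$ and $C'\subset U_0'\Subset U'$. By (P1), after scaling $V$, there is $\eta_0\in(0,c+L)$ with $dF(V)\geq1$ on $\{|F-c|\le\eta_0\}\setminus(U_0\cup U_0')$.

Given a small $\eta$, there are $I$ and $\E$ as in Definition \ref{stable} with no point satisfying \eqref{constr}. Let $\tilde F=F+\theta(\E-F)$ on $Y\times I$, where $\theta$ is a fixed cutoff supported in $U$ and equal to $1$ on $U_1$. A partition of unity gives a field $V_1$ on $\overline U_1\times I$ with $d\E(V_1)\le-1$ which does not point outwards at the ends of $I$. Interpolate between $V_1$ on $U_0$ and $-V$ outside $U_1$. Multiply the result by a cutoff function of $F$ that equals $1$ for $|F-c|\le\eta_0/2$ and $0$ for $|F-c|\geq\eta_0$. The forward flow exists for all times and does not increase $\tilde F$. It decreases $\tilde F$ at rate at least $\frac12$ where $|F-c|\le3\eta$, except over $U_0'$.

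Start from $Y^{c+\eta}\times\{s_0\}$, with $s_0\in I$, so that $\tilde F<c+2\eta$, and flow for time $1$. A trajectory that ends outside $U'$ has either avoided $U_0'$ or crossed $U'\setminus U_0'$. A crossing takes a time bounded below independently of $\eta$. In both cases $\tilde F<c-\eta$ at the end, if $\eta$ is small. Since $|\tilde F-F|\le\eta$, projecting to $Y$ gives the deformation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:any}]
Take $\gamma\ne0$ from (P2) and let $c=c(\gamma)$. Here $S_c\subset\M$. If $S_c$ were not stable, Lemma \ref{l:def} with $C'=U'=\emptyset$ would give a representative of $\gamma$ in $Y^c$. This contradicts the definition of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:top}]
We approximate $F$ in $C^2$ by Morse functions $\Phi$ that have distinct critical values, are smooth near their critical points, and equal $F$ outside a small neighbourhood of $S$. By (P1), the sublevels of $\Phi$ change by attaching one cell for each critical point. By (P3), these cells have dimension at most $N$.

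\emph{Step 1: unique lifts.} We have $H_{N+1}(Y,\{\Phi<a\})=0$ for every regular value $a$ of $\Phi$. Any compact subset of $Y^a$ lies in a regular sublevel of some $\Phi$ which is itself contained in $Y^a$. Hence $H_N(Y^a,Y^{-L})\to H_N(Y,Y^{-L})$ is injective for $a>-L$. Let $\ZZ_c$ and $\ZZ_{<c}$ be the subspaces of $\ZZ$ consisting of $0$ and the classes with $c(\gamma)\le c$, respectively $c(\gamma)<c$. Each $\gamma\in\ZZ_c$ has a unique lift to $H_N(Y^a,Y^{-L})$ for every $a>c$. By uniqueness the lifts are compatible, and permutations act on them by their sign.

\emph{Step 2: local multiplicities.} Let $x\in S_c$. A \emph{positive disc} at $x$ is a closed embedded $N$-disc $\mathcal D$ with $x$ in its interior, such that $D^2F(x)$ is positive definite on $T_x\mathcal D$ and $F>c$ on $\mathcal D\setminus\{x\}$. Such discs exist by (P3). For $a$ slightly larger than $c$, the boundary of $\mathcal D$ misses $Y^a$. Intersecting the lifts with $\mathcal D$ then defines a linear form $\iota_x$ on $\ZZ_c$. The $N$-planes on which a quadratic form is positive definite form a connected set. So any two positive discs, after shrinking, are joined by a family of positive discs, and $\iota_x$ is well defined up to sign.

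Choose a coordinate box $B^N\times B^N$ around $x$ in which the Hessian of $F$ in the second variable is positive definite, and $F>c+\eta_x$ on $B^N\times\partial B^N$ for some $\eta_x>0$. All slices $\{u\}\times B^N$ give the same form $\pm\iota_x$. The slice through another point of $S_c$ is a positive disc at that point. Thus $\pm\iota_x$ is locally constant on $S_c$. It is also invariant under permutations.

If $x\in E$, then by (P3) a transposition $\pi$ preserves a positive disc and its orientation; take a linear disc in the coordinates used above. Being holomorphic, $\pi$ also preserves the orientation of $Y$. So $\iota_x(\gamma)=\iota_x(\pi_*\gamma)=-\iota_x(\gamma)$, that is, $\iota_x=0$.

\emph{Step 3: if $c(\gamma)=c$, then $\iota_x(\gamma)\ne0$ for some $x\in S_c$.} Cover $S_c$ by the interiors of finitely many boxes as above, and take $\Phi$ very close to $F$. The min-max value of $\gamma$ for $\Phi$ is close to $c$. It is attained at a critical point $y$ of index $N$, which lies in the box of some $x\in S_c$. The class $\gamma$ is represented by $k\ne0$ times the descending cell of $y$, plus a chain in $\{\Phi<\Phi(y)\}$. On the slice through $y$ the function $\Phi$ is strictly convex, with its minimum at $y$. So the slice meets this cycle only at $y$, and transversally. By Step 1 the cycle represents the lift of $\gamma$ to $Y^{c+\eta_x}$. Hence $\iota_x(\gamma)=\pm k$.

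\emph{Step 4: conclusion.} By Step 3, the common kernel of the $\iota_x$, $x\in S_c$, lies in $\ZZ_{<c}$. So at least $\dim(\ZZ_c/\ZZ_{<c})$ different nonzero forms $\pm\iota$ occur. For each of them, $C=\{x\in S_c:\iota_x=\pm\iota\}$ is invariant, open and closed in $S_c$, and contained in $\M$.

We show that $C$ is stable. Take $x\in C$, a class $\gamma$ with $\iota_x(\gamma)\ne0$, a positive disc $\mathcal D$ at $x$, and a neighbourhood $U'$ of $S_c\setminus C$ disjoint from $\mathcal D$. If $C$ were not stable, Lemma \ref{l:def} would give, for all small $\eta$, a representative of the lift of $\gamma$ to $Y^{c+3\eta}$ that misses $\mathcal D$. Then $\iota_x(\gamma)=0$, a contradiction. Summing over $c$, we obtain at least $\dim\ZZ=M_N$ disjoint invariant stable sets.
\end{proof}

\section{Optimality results}\label{s:non}

In this section $F$ is again the function of Section \ref{s:red}. The first lemma is well known for positive potentials; see \cite{CL1}.

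\begin{lemma}\label{l:nec}
If solutions of $(*)_\rho$ with orders tending to $\alpha$ concentrate at $\xi\in\M$, then $\nabla F(\xi)=0$.
\end{lemma}

\begin{proof}
In a small disc $B$ around $\xi_j$, write the measure as $e^u\,dy$ and split $u=u_1+u_2$ as in Step 4 of Proposition \ref{p:red}. Green's formula and weak convergence give $\nabla u_2\to\nabla Q_j$ locally uniformly in $B$. Let $\theta\in C_c^\infty(B)$ equal $1$ near $\xi_j$. Then $\int\theta e^u\nabla u=-\int e^u\nabla\theta\to0$. Also
\[
\int\theta e^u\nabla u_1=-\frac1{4\pi}\iint_{B\times B}\frac{(\theta(y)-\theta(y'))(y-y')}{|y-y'|^2}e^{u(y)+u(y')}\to0,
\]
since the kernel is bounded and vanishes near $(\xi_j,\xi_j)$. So $\nabla Q_j(\xi_j)=0$, and \eqref{grad} applies.
\end{proof}

Let $\Omega$ be a component of $D$ which is a disc, and let $\zeta$ map it conformally onto the unit disc. The map $\zeta$ is a diffeomorphism up to the boundary. We call $\zeta^{-1}(0)$ the \emph{centre}, and take
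\begin{equation}\label{Kl}
K=(1-|\zeta|^2)e^{-\lambda|\zeta|^2}\quad\text{in }\Omega,\qquad\lambda>0 .
\end{equation}
Then $\Delta_g\log K<0$ in $\Omega$ and $\nabla K\ne0$ on $\partial\Omega$.

\begin{lemma}\label{l:drift}
Consider critical points of $F$ along a sequence $\lambda\to\infty$, converging in $\overline D{}^N$. Suppose that exactly $n\geq1$ points tend to $x_0\in\overline\Omega$, of order $a$.
\begin{itemize}
\item[(i)] If $x_0$ is the centre, then $n\le\lceil a\rceil$ when $a\ne0$, and $n=1$ when $a=0$.
\item[(ii)] If $x_0$ is not the centre, then $a\ne0$. If moreover $a=1$, then $n=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{cl} we have $\Theta=\big(\lambda+(1-|\zeta|^2)^{-1}\big)\partial_z|\zeta|^2+O_{C^1}(1)$. We use \eqref{mom} throughout.

(i) Take $z=\zeta$ and $r^2=\sum|z_j|^2$. Multiplying the equations by $z_j$ and by $z_j^2$ and summing gives
\[
n(n-1-a)+\lambda r^2=O\Big(\Big|\sum z_j\Big|+r^2\Big),\qquad(2n-2-a)\sum z_j=o(\lambda)r^2 .
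\]
If the claim fails, then $n-1-a\geq0$, $2n-2-a>0$ and $r>0$. We get $\lambda r^2\le o(\lambda)r^2$, a contradiction.

(ii) Let $\omega=\partial_z|\zeta|^2(x_0)\ne0$. If $a=0$, summing the equations gives $\sum\Theta(z_j)=0$. This is impossible, because $\re(\bar\omega\,\Theta(z_j))\to+\infty$. If $a=1$, we sum the equations as they stand and after division by $z_j$:
\[
\sum\frac1{z_j}=\sum\Theta(z_j)=\lambda(n\omega+o(1)),\qquad
\Big(\sum\frac1{z_j}\Big)^2=\sum\frac{\Theta(z_j)}{z_j}=\Theta(0)\sum\frac1{z_j}+O(\lambda).
\]
Dividing by $\lambda^2$ gives $n^2=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Since $N^*<\infty$, every component is a disc with $\ell_2\le1$. Choose as its centre the conical point of order $\ne1$ if there is one. Otherwise choose any conical point, or any point if the component is empty. Define $K$ by \eqref{Kl} in each component, and extend it smoothly with $K<0$ outside $\overline D$. Then (H1)--(H5) hold. By Lemma \ref{l:drift}, for large $\lambda$ a critical point of $F$ has at most $\nu(\Omega)$ points in each $\Omega$. So $F$ has no critical point, and Lemma \ref{l:nec} applies.

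(ii) Choose a point of negative order as the centre. Here $T_D=(1+x)^{\ell_1}(1-x)^{1-\ell_2}$. So $M_N$ counts the distributions of $N$ points among the other conical points of $D$, with at most one at each point of order $1$. By Lemma \ref{l:drift} only these distributions occur as $\lambda\to\infty$. It remains to see that each of them carries at most one critical configuration for large $\lambda$.

Let $n$ points tend to $p_i$, and put $u_j=\lambda\omega z_j$ with $\omega$ as above. The equations become
\[
\sum_{k\ne j}\frac2{u_j-u_k}-\frac{\alpha_i}{u_j}+1=o(1).
\]
If $\alpha_i=1$, then $n=1$ and $u_1\to1$. Otherwise $\alpha_i\notin\mathbb Z$. Summing over those $j$ for which $u_j\to\infty$ along a subsequence shows that there are none. Steps 1 and 3 of Lemma \ref{l:ps} show that the limits of the $u_j$ are distinct and nonzero. In the limit, the monic polynomial $P$ with these roots satisfies the Laguerre equation
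\[
uP''+(u-\alpha_i)P'-nP=0 .
\]
The operator on the left is invertible on polynomials of degree $<n$, as one sees from leading coefficients. So the limit system has a unique solution up to permutation, and this solution is nondegenerate. The terms $o(1)$ are locally small in $C^1$ as functions of all the rescaled variables. The inverse function theorem now gives the required uniqueness, and Lemma \ref{l:nec} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Andreotti, T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959).

\bibitem{BP} S. Baraket, F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations 6 (1998).

\bibitem{BDM} D. Bartolucci, F. De Marchis, A. Malchiodi, \emph{Supercritical conformal metrics on surfaces with conical singularities}, Int. Math. Res. Not. (2011).

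\bibitem{CL1} C.-C. Chen, C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002).

\bibitem{CL2} C.-C. Chen, C.-S. Lin, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. 68 (2015), 887--947.

\bibitem{D} T. D'Aprile, \emph{Multiple blow-up solutions for the Liouville equation with singular data}, arXiv:1210.6270.

\bibitem{DDI} T. D'Aprile, F. De Marchis, I. Ianni, \emph{Prescribed Gauss curvature problem on singular surfaces}, arXiv:1612.03657.

\bibitem{DE} T. D'Aprile, P. Esposito, \emph{Equilibria of point-vortices on closed surfaces}, arXiv:1502.05579.

\bibitem{DWZ} T. D'Aprile, J. Wei, L. Zhang, \emph{Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations}, arXiv:2610.10968.

\bibitem{DL} F. De Marchis, R. L\'opez-Soriano, \emph{Existence and non existence results for the singular Nirenberg problem}, arXiv:1507.08090.

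\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, \emph{Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials}, J. Math. Pures Appl. 115 (2018), 237--267.

\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005).

\bibitem{EF} P. Esposito, P. Figueroa, \emph{Singular mean field equations on compact Riemann surfaces}, Nonlinear Anal. 111 (2014), 33--65.

\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005).

\bibitem{GN} R. C. Gunning, R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967).

\bibitem{LS} A. C. Lazer, S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988).

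\bibitem{SS} M. Schiffer, D. C. Spencer, \emph{Functionals of Finite Riemann Surfaces}, Princeton University Press, 1954.

\bibitem{T} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem{WZ} J. Wei, L. Zhang, \emph{Laplacian vanishing theorem for a quantized singular Liouville equation}, J. Eur. Math. Soc. 28 (2026), 237--267.

\bibitem{W} L. Wu, \emph{A complementary result on a singular mean field equation with a sign-changing potential function}, Proc. Amer. Math. Soc. 153 (2025), 4821--4826.

\end{thebibliography}

\end{document}
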